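# A Single Toric Island for Every Smooth Toric Fano 3-Fold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all toric phases of the 2d (0,2) theory on D1-branes probing the cone over any of the 18 smooth toric Fano 3-folds are connected by trialities that pass only through toric phases. Carcamo and Franco charted one connected family of phases for each geometry and left open whether others exist. We exclude this, and characterize all toric phases directly from the toric diagram. The connectivity theorem also holds for an infinite family of Calabi–Yau 4-folds. We determine the two islands that their code could not complete, Models 7 and 8, which contain 403,200 and 282,240 theories. Finally, we exhibit a singular reflexive polytope with inequivalent toric islands.

## 1 Introduction

D1-branes at a toric Calabi–Yau (CY) 4-fold support 2d (0,2) gauge theories encoded by brane brick models [1]. One geometry generally has many such *toric phases*, related by triality [2]. A maximal family of toric phases connected without leaving the toric class is called a *toric island*.

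Carcamo and Franco [3] studied the cones over the 18 smooth toric Fano 3-folds, numbered as Models 1–18 in [4]. Starting from one phase of each model, they applied toric trialities by computer and found up to 831 phases. They pointed out that such a search sees only one island. Other phases might be reachable only through non-toric theories, or not be reachable by triality at all.

The closest rigorous results concern non-commutative crepant resolutions (NCCRs). For 3-folds, Nakajima proved that the toric NCCRs of a reflexive polygon are connected by mutations [5]. Nordskova and Van den Bergh proved connectivity for all NCCRs of del Pezzo cones [6]. In higher dimension, Tomonaga classified and connected the toric NCCRs when the class group has rank one [7]. This covers Models 1–5, whereas Models 6–18 have rank two to four.

In this paper we settle the question for all 18 models, with toric phases and triality defined as in Section 2.

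**Theorem.** *Let the toric diagram be either*

- *(a) one of the 18 regular reflexive polytopes, or*
- *(b) a bipyramid over any lattice quadrilateral, with apexes at lattice distance one from its plane and the midpoint of the apexes in its interior.*

*Then any two toric phases are connected by trialities and inverse trialities at toric nodes. In case (a), the toric phases are exactly the complete sets defined in Section 2.*

Family (b) includes the cones over $Y^{p,k}(\mathbb{CP}^1\times\mathbb{CP}^1)$ with octahedral toric diagram [8]. No computer calculation enters the proofs.

Section 2 translates the problem into combinatorics, and Section 3 develops tools for bipyramids. Section 4 proves the theorem model by model. Section 5 computes the islands of Models 7 and 8 and gives a geometry for which the theorem fails. We conclude in Section 6. Two appendices contain the longer arguments.

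## 2 Toric Phases and Triality from Geometry

Let $\Delta$ be the toric diagram, $V$ its normalized volume and $R$ the coordinate ring of the cone. Consider integer vectors indexed by the vertices of $\Delta$. We write $e_W$ for the indicator vector of a set $W$ of vertices, and $\mathbf 1$ for the constant vector. The class group $G$ consists of these vectors modulo integral affine functions. Each $c\in G$ gives an $R$-module $R_c$, spanned by the monomials whose exponent lies in $c$.

A **toric phase** is a set $S\subset G$ of $V$ elements such that
$$\Lambda_S=\mathrm{End}_R\Big(\bigoplus_{c\in S}R_c\Big)$$
is maximal Cohen–Macaulay (MCM) and has finite global dimension. In other words, $\Lambda_S$ is a toric NCCR [9].

We adopt this as the meaning of a consistent brane brick model, and use the standard dictionary [10]:

- Elements of $S$ are gauge nodes, arrows are chiral fields, and relations are $J$- and $E$-terms.
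- Translating $S$ leaves the theory unchanged, and $S\to-S$ is chiral conjugation.
- Triality is mutation [11] at a node. It is toric when the node has exactly two incoming arrows, or two outgoing arrows for the inverse.

Suppose $\Delta$ is simplicial. Call a set of vertices *connected* if it is empty or spans a connected subgraph of the edge graph. The local cohomology of $R_c$ is [12, 7]
$$H^i_{\mathfrak m}(R_c)=\bigoplus_{d\in c}\widetilde H^{\,i-2}\big(\text{subcomplex of }\partial\Delta\text{ spanned by }\{d<0\}\big). \tag{2.1}$$
By Alexander duality, $R_c$ is MCM exactly when $\{d<0\}$ and $\{d\ge0\}$ are both connected for every $d\in c$.

We call $S$ **admissible** if all its differences have this property, and **complete** if in addition $|S|=V$. Every toric phase is complete.

**Lemma 1.** *Suppose $d$ changes by at most 1 along each edge of a polygon or simplicial polytope. If $m$ is a non-constant integral affine function, then $\{d+m\ge0\}$ and $\{d+m<0\}$ are connected.*

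*Proof.* From any vertex, an edge path along which $m$ strictly increases reaches the face where $m$ is maximal. The value of $d+m$ never decreases along this path, and the vertices of that face are pairwise adjacent. This proves the first claim, and the second is symmetric. ∎

A **move** between complete sets replaces one element $c$ by $c\pm e_W$, where $W$ has two components and connected complement.

**Lemma 2.** *A move applied to a toric phase is a toric triality or inverse triality, and its result is a toric phase.*

*Proof.* By conjugation we may take the new element to be $z=c+e_W$. Put $\Lambda=\Lambda_S$ and $N=\bigoplus_{s\in S}R_{z-s}$. Lemma 1 and (2.1) give $H^2_{\mathfrak m}(N)=0$ and $H^3_{\mathfrak m}(N)=\mathbb C$, supported at the node $c$.

By Auslander–Buchsbaum, $N$ has a minimal graded projective resolution $0\to P_1\to P_0\to N\to0$ over $\Lambda$. By local duality, $\mathrm{Ext}^1_\Lambda(N,\Lambda)$ is the simple module at $c$. Since $N$ is indecomposable and not projective, $P_0^*\to P_1^*$ is the minimal presentation of this simple module.

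Hence $P_1$ is the projective at $c$, and $P_0$ has one summand for each arrow leaving $c$. Comparing ranks shows that there are exactly two arrows $c\to s_1,s_2$. Comparing determinants gives $z=s_1+s_2-c$, so neither arrow is a loop, because $z\notin S$.

The resolution is therefore the mutation sequence at $c$. Replacing $P_1$ by $N$ gives a tilting module [11], so the new algebra also has finite global dimension. ∎

It thus suffices to connect all complete sets by moves. The last assertion of the theorem then follows once one toric phase exists. For a smooth toric Fano 3-fold, a full strong exceptional collection of line bundles pulls back to a tilting bundle on the canonical bundle [13, Theorem 7.8], and this provides one.

## 3 Constructing the Webs for Bipyramids

Let $P$ be a lattice $n$-gon of normalized area $A$. Let $\Delta$ be a bipyramid over $P$, with apexes at lattice distance one and midpoint $w$ interior to $P$. Then $V=2A$.

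Let $M\subset\mathbb Z^n$ be the lattice of integral affine functions on $P$, and put $\langle m\rangle=2m(w)\in\mathbb Z$. This is positive if $m\ge0$ and $m\neq0$. The two apexes have the same class, so
$$G=(\mathbb Z^n\oplus\mathbb Z)\big/\{(m,\langle m\rangle):m\in M\}.$$
A representative $(x,h)$ of a node is a *lift* of *height* $h$. The class of $x$ in $\bar G=\mathbb Z^n/M$ is the *position* of the node.

A vector $d\in\mathbb Z^n$ is **crossing** if $\{d<0\}$ is disconnected in the $n$-cycle. In that case $-d-\mathbf 1$ is also crossing. A set $S$ is admissible exactly when all pairs of lifts satisfy
$$x\le x'\ \Rightarrow\ h'\ge h-1, \tag{H1}$$
$$x'-x\text{ crossing}\ \Rightarrow\ h'=h-1. \tag{H2}$$

To see this, distribute $h'-h$ between the two apexes in all possible ways.

- If exactly one apex is negative, both vertex sets are connected.
- Both apexes can be non-negative precisely when $h'-h\ge0$. Connectedness then fails precisely when $x'-x$ is crossing or everywhere negative. The latter case is (H1) applied to $x'+\mathbf 1\le x$.
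- Both can be negative precisely when $h'-h\le-2$. Connectedness then fails precisely when $x'-x$ is crossing or everywhere non-negative.

Two positions **cross** if their difference has a crossing representative, and are **near** otherwise. The crossing is **elementary** if the difference is represented by $-e_W$, with $W$ consisting of two separated arcs. By Lemma 1, this is then its only crossing representative.

By (H1), a position carries at most two nodes, at consecutive heights. If it carries two we call it **doubled**. By (H2), a doubled position is near every occupied position. Condition (H2) also gives the following.

**Cycle rule.** Crossing representatives of the steps of a closed $L$-cycle of occupied positions sum to some $m\in M$ with $\langle m\rangle=-L$. In particular, two crossing representatives $d,d'$ of the same difference of occupied positions satisfy $\langle d-d'\rangle=0$.

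### Layers

The next lemma is a periodic analogue of the size bound for weakly separated collections [14].

**Lemma 3.** *Let $M_0\subset M$ have finite index and contain $\mathbf 1$. A union $\mathcal B\subset\mathbb Z^n$ of $M_0$-cosets with no crossing differences consists of at most $[M:M_0]A$ cosets.*

*Proof.* We may assume there are finitely many cosets. For $n=3$ the bound is the order of $\mathbb Z^3/M_0$. For $n>3$, forget coordinate $i$. The projection has no crossing differences, and its cosets correspond to those of the top elements of the fibers.

Suppose $x,y\in\mathcal B$ are not top elements and agree at $i-1,i,i+1$. For some $r>0$ the vector $y+re_i-x-\mathbf 1$ is not crossing. It is non-negative at $i$ and negative at $i\pm1$, so $y\le x$. By symmetry $x=y$.

The non-top cosets therefore inject into the group $\mathbb Z^3/M_0$ of the removed triangle. Induction on $n$ finishes the proof. ∎

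Take $M_0=\{m:\langle m\rangle\text{ even}\}$. The vectors $x$ of the lifts of even height form one **layer**, and those of odd height form another. This generalizes the stacked quivers of orbifold reduction and 3d printing [15].

By (H2), Lemma 3 applies to each layer. Each node contributes $[M:M_0]$ cosets in total, so an admissible set has at most $2A$ nodes. For a complete set, both layers are maximal.

### Doubling a position

Let $S$ satisfy (H1), and let $z\in\mathbb Z^n$ have unoccupied position. Taking extrema over all lifts, put
$$h_-=\max_{x\le z}h-1,\qquad h_+=\min_{x\ge z}h+1. \tag{3.1}$$
By (H1), $h_-<h_+$. We can add $z$ at any height in $[h_-,h_+]$, or at two consecutive such heights, while preserving (H1).

For a complete set, let $\mathrm{wt}(z)$ be the number of nodes whose position equals or crosses $z$. Deleting these nodes and inserting $z$ twice gives an admissible set. Hence
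$$\mathrm{wt}(z)\ge2\quad\text{for every position }z.$$
Call $z$ **available** if $\mathrm{wt}(z)=2$ and all its crossings with occupied positions are elementary. In particular, $z$ is available if it crosses at most one occupied position and that crossing is elementary.

**Lemma 4.** *If $z$ is available, a sequence of moves makes $z$ doubled and changes only the nodes counted by $\mathrm{wt}(z)$.*

The proof is in Appendix A.

**Lemma 5.** *Two complete sets that differ only in the heights at doubled positions are connected by moves.*

*Proof.* Let $h$ and $h'$ record the lower heights at the doubled positions. The constraints on $h$ are that $x\le y$ implies $h(x)\le h(y)$, together with upper and lower bounds from the other nodes. So $\min(h,h')$ is also allowed, and we may assume $h\ge h'$.

Choose $x$ with $h(x)>h'(x)$. Any $y<x$ with $h(y)=h(x)$ has the same property. A descending chain of such vectors cannot repeat a position, because $\langle m\rangle>0$ for $0\ne m\ge0$. So we may assume that no such $y$ exists.

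Lowering $h(x)$ by one is then allowed. It is a move, with $W$ the pair of apexes. Repeat until $h=h'$. ∎

**Lemma 6.** *Let $D$ be a set of $A-r+3$ positions, with $4\le r\le6$. Suppose the other positions near all of $D$ cross like the diagonals of an $r$-gon, and all these crossings are elementary. Then the complete sets in which $D$ is doubled are connected by moves. If there is one, every doubled triangulation of the $r$-gon occurs.*

*Proof.* There are $2(r-3)$ nodes on the diagonals. We first double a short diagonal.

- For $r=4$, both diagonals have weight 2.
- For $r=5$, the five weights sum to 12, so one equals 2.
- For $r=6$, suppose $q$ nodes lie on long diagonals. The six short weights sum to $18-q$, so one equals 2 if $q>0$. If $q=0$, the three long weights sum to 6. Double a long diagonal, after which $q=2$.

By induction we reach a doubled triangulation. Flips of triangulations are instances of Lemma 4, and Lemma 5 adjusts the heights. ∎

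## 4 Triality Webs

### 4.1 Models 1 to 5

Model 1 has $|G|=V=4$, so it has one complete set. Models 2–5 have five vertices and class group of rank one. Tomonaga [7] shows in this case that the maximal admissible sets have $V$ elements. He also shows that they are connected by exchanges $c\to c\pm e_W$, where $W$ is the unique non-adjacent pair of vertices. These exchanges are moves.

### 4.2 Models 6 and 9 to 12, and the Infinite Family

These five models belong to family (b), where $n=4$. The argument adapts the windows of [7]. In $\bar G$, put $s=e_1+e_3=-e_2-e_4$, and let $\Gamma$ be the monoid generated by $e_1,e_3,-e_2,-e_4$. The affine relation among the four vertices defines a homomorphism $f:\bar G\to\mathbb Z$ that is positive on these generators.

Two positions cross exactly when their difference lies in $\pm(s+\Gamma)$. A class in $2s+\Gamma$ has crossing representatives $d$ and $d-\mathbf 1$. By the cycle rule, it is not a difference of occupied positions.

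Let $x$ be an occupied position minimizing $f$. The position $x+s$ crosses only positions in $x-\Gamma$ or $x+2s+\Gamma$, and $x$ is the only occupied one. So $x+s$ is available, and doubling it empties $x$.

Given two complete sets, choose $\lambda$ larger than all values of $f$ on both. Repeat this step until every node lies in the window $\lambda\le f<\lambda+f(s)$. Positions in the window are pairwise near, so there are at most $A$ of them. Both sets therefore become the doubled window, and Lemma 5 connects them.

### 4.3 Models 7 and 8

The vertices are $v,y_1,y_2,u,u',t$, with
$$v+y_1+y_2=\kappa u,\qquad u'=-u,\qquad t=u+v.$$
Here $\kappa=0$ for Model 7 and $\kappa=1$ for Model 8. We have $V=8$ and $G=\mathbb Z^2$, with coordinates $(\xi,\eta)$ in which
$$e_v=(2,\kappa-2),\quad e_u=(1,-3),\quad e_{u'}=(-1,0),\quad e_t=(-2,3-\kappa),\quad e_{y_i}=(0,1).$$

The disconnected vertex sets are
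$$W_1=\{v,u\},\quad W_2=\{u,u'\},\quad W_3=\{u',t\},\quad W_4=\{v,u,u'\},\quad W_5=\{u,u',t\}.$$
Each excludes, up to sign, the classes in $e_W+\mathbb N\{e_a,-e_b:a\in W,\ b\notin W\}$. These regions are stable under decreasing $\eta$, and the top of their union is as follows.

| $\xi$ | $-3$ | $-2$ | $-1,\,0$ | $1,\,2$ | $3$ |
|---|---|---|---|---|---|
| largest $\eta$ | $3-\kappa$ | $-\kappa$ | $-3$ | $\kappa-5$ | $\kappa-5$ |
| attained by | $W_3$ | $W_5$ | $W_2$ | $W_4$ | $W_1$ |

For $|\xi|\ge4$, the sets $W_1$ and $W_3$ exclude everything. Up to sign, the MCM classes are therefore
$$(0,[-2,2]),\qquad(1,[\kappa-4,2]),\qquad(2,[\kappa-4,\kappa-1]),\qquad(3,\kappa-4).$$

Sort an admissible set into columns of fixed $\xi$. A column has at most three elements. Columns at distance two have at most five together, and columns at distance three are singletons. Eight elements thus require column sizes $(3,3,2)$, $(2,3,3)$ or $(1,3,3,1)$, with every column an interval. Up to translation, the complete sets are:

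| Type | $\xi=0$ | $\xi=1$ | $\xi=2$ | $\xi=3$ | Range |
|---|---|---|---|---|---|
| A | $[0,2]$ | $[l,l+2]$ | $[\kappa-2,\kappa-1]$ | | $\kappa-2\le l\le0$ |
| B | $[0,1]$ | $[l,l+2]$ | $[\kappa-3,\kappa-1]$ | | $\kappa-3\le l\le-1$ |
| C | $0$ | $[l,l+2]$ | $[l',l'+2]$ | $\kappa-4$ | $l\in\{-3,-2\}$, $l'\in\{\kappa-4,\kappa-3\}$, $l'\le l$ |

Changing $l$ or $l'$ by one is a move with $W=W_2$. For suitable $l$ and $l'$ there are also the following moves.

| Move | Types | Exchange | $W$ |
|---|---|---|---|
| $\alpha$ | A → B + (0,1) | $(0,0)\to(2,\kappa)$ | $W_5$ |
| $\beta$ | A → B | $(0,2)\to(2,\kappa-3)$ | $W_4$ |
| $\gamma$ | B → C | $(0,1)\to(3,\kappa-4)$ | $W_1$ |
| $\delta$ | B → C + (0,1) | $(0,0)\to(3,\kappa-3)$ | $W_3$ |
| $\varepsilon$ | C → A + (1,−2) | $(0,0)\to(3,\kappa-3)$ | $W_3$ |

They connect the three types and realize the translations $(0,1)$ and $(1,-2)$, which generate $G$. So all complete sets are connected.

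There are $10-3\kappa$ complete sets up to translation. Conjugation exchanges A with B, and acts on C by $(l,l')\to(\kappa-6-l',\kappa-6-l)$. This leaves 6 phases for Model 7 and 4 for Model 8, in agreement with [3].

### 4.4 Models 13 to 16: $P_{+-}(dP_2)$

Let $v_1,\dots,v_6$ be the vertices of the $dP_3$ hexagon in cyclic order. The $dP_2$ pentagon omits $v_5$. We first bound the differences between positions for both polygons, using two functionals that vanish on $M$:
$$f=d_1-2d_2+2d_3-d_4,\qquad g=2d_1-3d_2+2d_3-d_5.$$

Every class has a representative with $(d_1,d_2,d_3)=(0,-1,0)$, which is crossing if $f\ge3$ or $g\ge4$. It also has one with $(d_1,d_2,d_3)=(1,-1,0)$, which is crossing if $f\ge4$ or $g\ge6$. The two differ by a non-zero $m\ge0$, so $\langle m\rangle>0$. The cycle rule and symmetry under sign give
$$\text{near:}\ \ |f|\le2,\ |g|\le3;\qquad\qquad\text{both occupied:}\ \ |f|\le3,\ |g|\le5. \tag{4.1}$$
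The same holds for every rotated or reflected copy of $f$ or $g$ that involves only vertices of the polygon.

For the pentagon, let $f'=d_3-2d_2+2d_1-d_6$. The relevant copies of $g$ are $f-2f'$ and $f'-2f$. Use the coordinates $(\sigma,\rho)=(f+f',f-f')$, which have equal parity, and call $\rho$ the *row*. Then (4.1) becomes:

| Row difference | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Largest $\sigma$-difference if near | 4 | 3 | 0 | none |
| Largest $\sigma$-difference if both occupied | 6 | 5 | 4 | 1 |

Conversely, the differences in the "near" line really are near, by Lemma 1 applied to $e_i$, $e_4+e_6$ and $e_3-e_1$. Up to signs, the elementary differences are $(6,0)$, $(5,1)$ and $(2,2)$. We use translations and reflections of both coordinates freely.

**Step 1: doubling two neighbors in one row.** Suppose first that all nodes lie in rows $-1,0,1$, with an outer row occupied.

If the outer nodes have $\sigma$-spread at most 4, place them in $\sigma\in\{-2,0,2\}$, with either $0$ or both of $\pm2$ occupied. The middle nodes then have $|\sigma|\le5$. Each of $(\pm1,0)$ can cross only $(\mp5,0)$, so both can be doubled.

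If the spread is 6, we may assume $(\pm3,1)$ are occupied. Then $(0,0)$ crosses nothing and $(2,0)$ crosses only $(-3,1)$, so both can be doubled.

Otherwise the rows have spread 3. We may assume that $(0,0)$ is alone in the bottom row and that $(1,3)$ is occupied. The position $(0,2)$ can cross only $(5,1)$, so we double it.

Next, $(1,1)$ can cross only $(-1,3)$ and $(-4,2)$. If both are occupied, then $(4,2)$ is empty and $(-1,1)$ crosses only $(1,3)$. Either way we obtain a doubled diagonal pair, which we relabel as $(0,0),(1,1)$.

The other six nodes lie among
$$(-2,0),\ (2,0),\ (4,0),\ (-3,1),\ (-1,1),\ (3,1),\ (1,-1),\ (0,2).$$
If $q$ of them lie at $(-2,0)$ or $(3,1)$, then $\mathrm{wt}(2,0)+\mathrm{wt}(-1,1)=6-q$. So one of these two is available when $q>0$.

When $q=0$, the sum $\mathrm{wt}(-2,0)+\mathrm{wt}(3,1)$ counts the nodes on the crossing pairs $\{(4,0),(-3,1)\}$ and $\{(0,2),(1,-1)\}$. It is at most 4, so $(-2,0)$ is available. In each case we can double a row neighbor of $(0,0)$ or $(1,1)$.

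**Step 2: doubling a triangle.** Relabel the doubled neighbors as $(\pm1,0)$. The other six nodes lie among $(\pm3,0)$, $(0,\pm1)$ and $(\pm2,\pm1)$. If $q$ of them lie at $(\pm3,0)$, then $\mathrm{wt}(0,1)+\mathrm{wt}(0,-1)=6-q$.

If $q=0$, the sum $\mathrm{wt}(3,0)+\mathrm{wt}(-3,0)$ counts the nodes at $(\pm2,\pm1)$, which form two crossing pairs. It is at most 4, so we double $(3,0)$ and get $q=2$. Thus one of $(0,\pm1)$ can always be doubled.

**Step 3: connecting triangles.** The positions near all of $(\pm1,0),(0,1)$ are $(\pm3,0)$, $(\pm2,1)$ and $(0,-1)$. They cross like the diagonals of a pentagon, so Lemma 6 applies. They include the new vertices of the three adjacent triangles. These triangles tile the plane, so all complete sets are connected.

### 4.5 Models 17 and 18: $P_{+-}(dP_3)$

Here $w$ is the center of the hexagon or one of the points $v_j/2$, and we treat all choices together. Put $\omega=e^{2\pi \mathrm i/3}$ and $\epsilon_j=e^{\pi \mathrm ij/3}$. The coordinates
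$$u=\sum_jd_j\,\omega^j,\qquad k=\sum_j(-1)^{j+1}d_j$$
identify $\bar G$ with $\mathbb Z[\omega]\times\mathbb Z$. We call $k$ the *level*. Symmetries of the hexagon and conjugation generate all symmetries of the triangular lattice fixing $0$, together with $k\to-k$.

Since $f=k-\frac2{\sqrt3}\mathrm{Im}(\bar\omega u)$ and $g=k-2\,\mathrm{Re}(\omega u)$, the bounds (4.1) give:

| Level difference | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Largest $u$-distance if near | $\sqrt3$ | 1 | 0 | none |
| Largest $u$-distance if both occupied | $\sqrt7$ | 2 | 1 | 0 |

The "near" line is again exact. Apply Lemma 1 to $e_1$, $e_1+e_2$, $e_1+e_2+e_3$, $e_3-e_1$ and $e_1-e_4$. The elementary differences have $(|u|,|k|)=(2,0)$, $(\sqrt3,1)$ or $(1,2)$.

Appendix B shows that the following configurations are never fully occupied:

- **(C1)** an equilateral triangle in one level whose vertices cross;
- **(C2)** the four positions $\{u,u'\}\times\{k,k+1\}$ with $|u-u'|=2$;
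- **(C3)** the positions $(\epsilon_2,0)$, $(\epsilon_4,0)$, $(1+\epsilon_5,0)$, $(\epsilon_1,1)$.

A *horizontal pair* means two positions in one level at distance 1. A *vertical pair* is $(u,k),(u,k+1)$.

**Step 1: doubling a pair.** We begin with an observation.

(∗) *If $(0,0)$ is doubled, and every node lies in level 0, in level 1 or at $(0,-1)$, then a pair can be doubled.*

Indeed, $(0,1)$ can cross only level-0 positions with $|u|=\sqrt3$. If at most one of these is occupied, $(0,1)$ is available. Otherwise exactly two are occupied, and we may take them to be $1+\epsilon_1$ and $1+\epsilon_5$. They exclude $(\epsilon_j,1)$ for $j=2,3,4$. Then $(1,0)$ can cross only $(-1,0)$, so it is available.

We now distinguish cases by the spread of the occupied levels.

*Spread 3.* We may assume $(0,0)$ and $(0,3)$ are occupied. Then $(0,1)$ and $(0,2)$ cross no occupied position, so they are already doubled.

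*Spread 2.* Let $U_\pm$ be the occupied values of $u$ in levels $\pm1$. Suppose $x\in U_+\cup U_-$ lies within distance 1 of all of $U_+\cup U_-$. Then $(x,0)$ can cross only the positions $(x+2\epsilon_j,0)$. Any three occupied positions among these and $(x,0)$ would violate (C1), so $(x,0)$ is available.

If one of $U_\pm$ is a single point, we double the corresponding position and apply (∗). Otherwise there are two adjacent choices of $x$. Either all distances within $U_-$ equal 1, or two points of $U_-$ are farther apart and $U_+$ consists of their two common neighbors. Doubling both choices gives a horizontal pair.

*Spread at most 1.* Take the levels to be 0 and 1. By (∗), it suffices to double one position in these levels, so assume none is doubled. Let $U$ be the set of occupied values of $u$, and $C\subset U$ those occupied in both levels.

Each of the three cosets of $\sqrt{-3}\,\mathbb Z[\omega]$ contains at most three points of $U$. Hence $|C|=12-|U|\ge3$. By (C2), distances within $C$ are at most $\sqrt3$.

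Suppose $C$ contains two points at distance $\sqrt3$, say $\epsilon_1$ and $\epsilon_5$. All of $U$ lies within distance 2 of both. The points $-1$ and $2$ cannot both lie in $U$, so assume $-1\notin U$. Then $(1,0)$ and $(1,1)$ cross only nodes with $u=\epsilon_2$ or $\epsilon_4$, and neither value lies in $C$. The two weights sum to at most 4, so $(1,0)$ is available.

Otherwise $C=\{0,1,\epsilon_1\}$ up to symmetry. Each $x\in C$ has at most two nodes at distance $\sqrt3$. So $(x,0)$ is available unless $U$ contains a point at distance 2 from $x$. If this happens for all three $x$, then $U$ meets each of
$$\{2,\,2\epsilon_1\},\qquad\{-1,\,\mathrm i\sqrt3\},\qquad\{\epsilon_4,\,1+\epsilon_5\}.$$
Since distance 3 is excluded, $U$ contains $\{2,\mathrm i\sqrt3,\epsilon_4\}$ or $\{2\epsilon_1,-1,1+\epsilon_5\}$. Each is an equilateral triangle of side $\sqrt7$, so it lies in one level. This contradicts (C1).

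**Step 2: from a vertical to a horizontal pair.** Appendix B shows that if a vertical pair is doubled, then moves produce a doubled horizontal pair.

**Step 3: doubling a triangle.** Let $(0,0)$ and $(1,0)$ be doubled. The other eight nodes lie among
$$X_\pm=(0,\pm1),\quad Y_\pm=(1,\pm1),\quad Z_k=(\epsilon_1,k),\quad Z'_k=(\epsilon_5,k)\quad(k=0,\pm1),$$
$$L=(\epsilon_2,0),\quad L'=(\epsilon_4,0),\quad N=(1+\epsilon_1,0),\quad N'=(1+\epsilon_5,0).$$
Let each symbol also denote the number of nodes at that position. Then
$$\mathrm{wt}(Z_0)=Z_0+L'+N'+Z'_++Z'_-,\qquad \mathrm{wt}(Z'_0)=Z'_0+L+N+Z_++Z_-.$$
All these crossings are elementary, so we are done if either weight is 2. Suppose both are at least 3.

By (C1), the first three terms of each sum add up to at most 2. So one of $Z_\pm$ and one of $Z'_\pm$ are occupied. They cannot lie in opposite levels, so we may assume $Z_+,Z'_+>0$ and $Z_-=Z'_-=0$. Now
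$$\mathrm{wt}(X_+)=X_++Y_-+N+N',\qquad \mathrm{wt}(Y_+)=Y_++X_-+L+L'.$$
These crossings are elementary too, and the two weights sum to $8-Z_+-Z'_+-Z_0-Z'_0\le6$.

Equality would force $L'+N'=L+N=2$. Each of these four positions crosses $Z_+$ or $Z'_+$, so none is doubled and all four are occupied. This contradicts (C3).

We may therefore double $X_+$, after a reflection if necessary. If both original weights are still at least 3, they account for the six remaining nodes. Then $\mathrm{wt}(Y_+)=L+L'\le2$, and we double $Y_+$. At most four nodes now contribute to $\mathrm{wt}(Z_0)+\mathrm{wt}(Z'_0)$, so $Z_0$ can be doubled.

**Step 4: connecting triangles.** We have doubled a unit triangle in one level. Nine other positions are near all its vertices: the three directly above, the three directly below, and the new vertices of the three adjacent triangles. They cross like the diagonals of a hexagon, with the last three as the long diagonals, and all crossings are elementary.

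By Lemma 6, the complete sets containing this doubled triangle are connected. They include sets containing each adjacent triangle, the triangle above and the triangle below. Hence all complete sets are connected, which proves the theorem. ∎

## 5 The Structure of the Toric Islands

### 5.1 Island Sizes for Models 7 and 8

The islands in [3] keep track of node labels and count conjugate theories separately. The code used there indicated more than 100,000 theories for Models 7 and 8, but could not complete these islands. Its authors raised the possibility that every relabeling occurs. We now prove this.

A sequence of moves from a set of type B to one of its translates permutes the eight labels. These permutations form a group. In the paths below, changes of $l$ and $l'$ are inserted as needed. Such changes preserve $\eta$ modulo 3.

The path $\beta^{-1}$ followed by $\alpha$ acts as a 5-cycle on the two outer columns and a 3-cycle on the middle column. The path $\delta$ followed by $\gamma^{-1}$ acts as a transposition on column 0 and as 3-cycles on columns 1 and 2. The cubes of these two permutations generate $S_5$ on columns 0 and 2.

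The path $\gamma,\varepsilon,\beta$ turns column 2 into the middle column. Conjugating by it gives $S_5$ on columns 0 and 1. These two subgroups generate $S_8$.

Every labeling of every toric phase therefore lies in the island, whose size is $(10-3\kappa)\cdot 8!$.

| Model | Toric phases | Phases with conjugates counted separately | Island size |
|---|---|---|---|
| 7 | 6 | 10 | 403,200 |
| 8 | 4 | 7 | 282,240 |

### 5.2 A Reflexive Polytope with Inequivalent Islands

The theorem does not extend to all reflexive polytopes. Consider the pyramid with vertices
$$(\pm1,0,-1),\qquad(0,\pm1,-1),\qquad(0,0,1).$$
Its facets are $z=-1$ and $\pm2x\pm2y+z=1$, so it is reflexive. The CY 4-fold is a $\mathbb Z_2$ quotient of $\mathbb C$ times the cone over $F_0$.

The class group has rank one, and the apex has a class of order two. By [7], the toric phases are exactly the preimages of the toric phases of the $F_0$ cone under the quotient by this class.

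The two $F_0$ quivers have four nodes each, with 8 and 12 arrows respectively. In the preimage, every node and arrow appears twice, and the apex coordinate adds one arrow into and one out of each node. The resulting phases have 24 and 32 chiral fields, so they are inequivalent.

Every node has at least three incoming and three outgoing arrows, so no node is toric. Each phase is therefore an island by itself, and a search by toric trialities from one never finds the other.

## 6 Conclusions

For each of the 18 smooth toric Fano 3-folds, the toric phases are the complete subsets of the class group, and they form a single island up to relabeling of nodes. Both scenarios left open in [3] are thus excluded for these geometries. Connectivity extends to an infinite family, but fails for a singular reflexive polytope.

We have not recomputed the numbers of phases in [3], apart from Models 1, 7 and 8. Those numbers rest on a computer search that compares phases by their quivers, and for other geometries distinct phases can share a quiver [16]. The characterization by complete sets allows a count that does not depend on this comparison. The tools of Section 3 apply to bipyramids over arbitrary polygons, for which connectivity remains open.

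## A Proof of the Doubling Lemma

Translate so that $z=0\in\mathbb Z^n$. If $z$ is already doubled, there is nothing to prove.

**Case 1: $z$ carries one node.** Let it have height $h$. It crosses one other node, which has a lift $(-e_W,h-1)$ by (H2). Compute (3.1) with both nodes deleted. The interval $[h_-,h_+]$ contains $h$, hence also one of $h\pm1$.

Replace the crossing node by $z$ at that height. The change is $(e_W,0)$ or $(e_W,2)$, and the latter equals $-(e_{W^c},0)$ in $G$. So this is a move, and $z$ is now doubled.

**Case 2: $z$ is empty.** It crosses two nodes, with lifts $(-e_{W_i},h_i-1)$, where $h_1\le h_2$. These are the only lifts whose vector is crossing.

If $h_1$ and $h_2$ had equal parity, the coset $M_0$ could be added to the other layer, contradicting its maximality. Applying (H1) to $-e_{W_2}\le\mathbf 1-e_{W_1}$ gives $h_2\le h_1+3$. So $h_2-h_1$ is 1 or 3.

Suppose it is 3. Let $I,J$ be the two arcs complementary to $W_1$, and let $\mathcal B$ be the layer containing $-e_{W_1}$. This layer also contains $e_I+e_J=\mathbf 1-e_{W_1}$, at height $h_1+1$. We claim that $e_I,e_J\in\mathcal B$.

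For $x\in\mathcal B$ other than $-e_{W_1}$, neither $x$ nor $x-e_I-e_J$ is crossing. Their negative sets are the intersection and the union of the negative sets of $x-e_I$ and $x-e_J$. No edge joins $I$ to $J$, so Mayer–Vietoris shows that the latter two sets are connected. For $x=-e_{W_1}$ they are visibly arcs. Maximality of $\mathcal B$ proves the claim.

By (H1) and parity, $e_I$ and $e_J$ have heights at most $h_1+1$ in this layer, which is less than $h_2$. By (H2), neither $-e_{W_2}-e_I$ nor $-e_{W_2}-e_J$ is crossing. So each of the disjoint arcs $I,J$ contains one of the two gaps of $W_2$, and hence $W_1\subset W_2$. Applying (H1) to $-e_{W_2}\le-e_{W_1}$ now gives $h_2\le h_1+1$, a contradiction.

Thus $h_2=h_1+1$. Compute (3.1) with both nodes deleted. From $-e_{W_2}\le0\le\mathbf 1-e_{W_1}$ and (H1) we get $h_-\le h_2$ and $h_+\ge h_1$. So some $h_i$ lies in $[h_-,h_+]$.

The node $(0,h_i)$ differs from the $i$-th node by the indicator vector of $W_i$ together with one apex. This vertex set and its complement are connected, so the difference is MCM by Lemma 1. We may therefore replace the other node by $(0,h_i)$. The change has the form $(e_W,0)$ or $(e_W,2)$, so it is a move. We are now in Case 1. ∎

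## B Further Details on Models 17 and 18

### Excluded configurations

**(C1).** Rotating a crossing representative of one side by two and four steps gives crossing representatives of the other two sides. Their sum $m$ is an affine function invariant under a rotation of order three, so it is constant. Then $\langle m\rangle$ is even, whereas the cycle rule requires $-3$.

**(C2).** Put
$$t=e_1+e_3+e_5,\qquad a_j=(-1)^{j+1}e_j,\qquad b_j=t-a_j.$$
Up to symmetry, the configuration is $\{a_1,a_4,b_4,b_1\}$. The steps around this 4-cycle have crossing representatives $a_4-a_1$, $b_4-a_4-\mathbf 1$, $b_1-b_4$ and $a_1-b_1$. They sum to $-\mathbf 1$, and $\langle-\mathbf 1\rangle=-2\ne-4$.

**(C3).** In the notation of Step 3, $L-N'$ has the two crossing representatives $(1,0,-1,0,-1,-1)$ and $(0,-1,-1,1,0,-1)$. Their difference $\mu=(1,1,0,-1,-1,0)$ must satisfy $\langle\mu\rangle=0$. The triangle $N'\to L'\to Z_+\to N'$ has crossing representatives
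$$(0,0,-1,0,0,-1),\qquad(0,-1,0,-1,-2,-1),\qquad(-1,0,-1,-2,-1,0).$$
They sum to $\mu-2\cdot\mathbf 1$, whose bracket is $-4\neq-3$.

### From a vertical pair to a horizontal pair

Let $(0,1)$ and $(0,2)$ be doubled. The other eight nodes lie at the positions of the fourteen vectors $0,t,a_j,b_j$. The *lower legs* $a_j$ surround $(0,1)$, and the *upper legs* $b_j$ surround $(0,2)$. It suffices to double one leg.

The crossing pairs are
$$(0,t),\quad(0,b_j),\quad(a_j,t),\quad(a_j,b_{j\pm1}),\quad(a_j,b_j),\quad(a_j,a_{j+3}),\quad(b_j,b_{j+3}).$$
Only $(0,t)$ and $(a_j,b_j)$ are not elementary. By Lemma 1 each pair has a unique crossing representative, and it equals the difference of the listed vectors modulo $\mathbb Z\mathbf 1$.

The parity of the heights of these vectors therefore splits the eight nodes into two parts, each pairwise near. In particular, no three occupied positions cross pairwise. By Lemma 3, each part has four members and is maximal.

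**Every leg of weight 2 is available.** By maximality, such a leg equals or crosses exactly one member of each part. Suppose the leg is $a_j$ and one such member is $b_j$. The other three members of that part are near both, so they lie among $a_{j\pm2}$ and $b_{j\pm2}$. These form two crossing pairs, which is a contradiction. Upper legs are symmetric.

**Suppose $0$ and $t$ are not both occupied.** By symmetry let $t$ be empty, and assume that every leg has weight at least 3. Then no leg is doubled. Let $n_a$ and $n_b$ count the occupied lower and upper legs, and let $m_j$ count the nodes at $a_j$ and $a_{j+3}$. Then
$$2m_j+n_b=\mathrm{wt}(a_j)+\mathrm{wt}(a_{j+3})\ge6.$$

If $n_b\le3$, then $n_a=6$ and $n_b=2$. Each lower leg must cross an upper one, so the two upper legs are opposite. This contradicts (C2).

So $n_b\ge4$, and two opposite upper legs are occupied. They cross each other and $0$, so $0$ is empty. By symmetry $n_a\ge4$. Hence $n_a=n_b=4$, and every opposite pair of legs is occupied at least once.

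We may assume $(m_0,m_1,m_2)=(2,1,1)$. The weight bounds for $a_1,a_4,a_2,a_5$ force exactly two occupied legs among $b_0,b_1,b_2$, and exactly two among $b_1,b_2,b_3$. So $b_0$ and $b_3$ have equal occupation, and both are occupied. This again contradicts (C2). Some leg therefore has weight 2 and can be doubled.

**Suppose $0$ and $t$ are both occupied.** No leg is doubled, and opposite legs cannot both be occupied. So exactly one leg from each of the six opposite pairs is occupied. By (H2), we may take $0$ and the lower legs at height 0, and $t$ and the upper legs at height 1.

Let $\Omega$ consist of all fourteen vectors at these heights. We claim that $\Omega$ satisfies (H1). Put $\lambda=\frac13\mathbf 1$ if $w$ is the center, and $\lambda=\frac16(3,1,0,1,3,4)$ if $w=v_6/2$, rotated for the other choices of $w$. Then $\lambda\ge0$, $\lambda\cdot t=1$, and $\lambda\cdot m=\langle m\rangle$ for all $m\in M$.

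The function $\lambda\cdot x-h$ is therefore independent of the lift, and its absolute value on $\Omega$ is at most $2/3$. So $x\le x'$ implies $h'-h\ge-4/3$, which is (H1).

By (3.1), the two central positions can be doubled at heights that satisfy (H1) with all of $\Omega$. Lemma 5 takes us to these heights. Every choice of one leg from each opposite pair now gives a complete set, and exchanging opposite legs is a move.

Choose an occupied $a_j$, and move the upper legs to $b_{j+2},b_{j+3},b_{j+4}$. Then $a_j$ crosses only $t$, so it can be doubled. ∎

## References

[1] S. Franco, S. Lee and R.-K. Seong, *Brane Brick Models, Toric Calabi-Yau 4-Folds and 2d (0,2) Quivers*, arXiv:1510.01744.

[2] A. Gadde, S. Gukov and P. Putrov, *(0,2) Trialities*, arXiv:1310.0818; S. Franco, S. Lee and R.-K. Seong, *Brane Brick Models and 2d (0,2) Triality*, arXiv:1602.01834.

[3] M. Carcamo and S. Franco, *Charting the Triality Webs for All Smooth Fano 3-Folds*, arXiv:2504.01088.

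[4] S. Franco and R.-K. Seong, *Fano 3-Folds, Reflexive Polytopes and Brane Brick Models*, arXiv:2203.15816.

[5] Y. Nakajima, *Mutations of splitting maximal modifying modules: The case of reflexive polygons*, arXiv:1601.05203.

[6] A. Nordskova and M. Van den Bergh, *NCCRs of cones over del Pezzo surfaces*, arXiv:2604.11319.

[7] R. Tomonaga, *Non-commutative crepant resolutions of toric singularities with divisor class group of rank one*, arXiv:2510.26252.

[8] D. Martelli and J. Sparks, *Notes on toric Sasaki-Einstein seven-manifolds and AdS₄/CFT₃*, arXiv:0808.0904.

[9] M. Van den Bergh, *Non-commutative crepant resolutions*, in The Legacy of Niels Henrik Abel, Springer, 2004; R. Bocklandt, *Generating toric noncommutative crepant resolutions*, arXiv:1104.1597.

[10] C. Closset, J. Guo and E. Sharpe, *B-branes and supersymmetric quivers in 2d*, JHEP 02 (2018) 051; S. Franco and G. Musiker, *Higher cluster categories and QFT dualities*, Phys. Rev. D 98 (2018) 046021.

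[11] O. Iyama and M. Wemyss, *Maximal modifications and Auslander–Reiten duality for non-isolated singularities*, Invent. Math. 197 (2014) 521.

[12] R. Stanley, *Linear Diophantine equations and local cohomology*, Invent. Math. 68 (1982) 175.

[13] N. Prabhu-Naik, *Tilting Bundles on Toric Fano Fourfolds*, arXiv:1501.05871.

[14] S. Oh, A. Postnikov and D. Speyer, *Weak separation and plabic graphs*, arXiv:1109.4434.

[15] S. Franco, S. Lee and R.-K. Seong, *Orbifold Reduction and 2d (0,2) Gauge Theories*, arXiv:1609.07144; S. Franco and A. Hasan, *3d Printing of 2d N=(0,2) Gauge Theories*, arXiv:1801.00799.

[16] D. Ghim, J. Kwon and R.-K. Seong, *Quiver-Invariant Triality between Brane Brick Models*, arXiv:2611.25017.
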